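\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks]{hyperref}
\usepackage[scale=0.8,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Removable edges in near-bipartite bricks:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a vertex of a brick \emph{exceptional} if at least three nonremovable edges meet it.
We give a short proof, based on Hall's theorem and bicriticality, of the following results of Zhang, Lu, Wang and Yuan.
A near-bipartite brick on $n$ vertices has at most six exceptional vertices, all of degree three. It has at least $\frac{n-6}{2}$ removable edges, with equality exactly when it is a tri-ladder.
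Those authors also assert that the exceptional vertices lie in two disjoint triangles.
We prove this for every near-bipartite brick that has two disjoint triangles, and show that it is false in general: a near-bipartite brick on ten vertices has an exceptional vertex in no triangle.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted. Our terminology is that of \cite{BM08,LP86}, and $n$ is the order of the graph $G$.
A connected graph with at least one edge is \emph{matching covered} if every edge belongs to a perfect matching.
An edge $e$ of such a graph $G$ is \emph{removable} when $G-e$ remains matching covered.
By a theorem of Edmonds, Lov\'asz and Pulleyblank \cite{ELP82}, the \emph{bricks} can be defined as the 3-connected graphs $G$ that are \emph{bicritical}, meaning that $G-x-y$ has a perfect matching whenever $x$ and $y$ are distinct vertices.
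We call a vertex of a brick \emph{exceptional} if it is incident with at least three nonremovable edges.

Apart from $K_4$ and the triangular prism $\overline{C_6}$, every brick has a removable edge, as Lov\'asz \cite{Lovasz87} proved.
Carvalho, Lucchesi and Murty raised this bound to $\Delta-2$ in \cite{CLM99}, and showed in \cite{CLM12} that solid bricks of order at least six have no exceptional vertices.
Dai \cite{Dai} recently obtained the bound $n/48$ for all bricks of order at least eight.

A brick $G$ is \emph{near-bipartite} if $G-\{e_1,e_2\}$ is bipartite and matching covered for some edges $e_1$ and $e_2$, which are then said to form a \emph{removable doubleton}.
To \emph{expand} a vertex of a cubic graph is to replace it by a triangle, attaching its three edges to different vertices of the triangle; this is the same as splicing with $K_4$.
The \emph{tri-ladders} are the graphs obtained from $\overline{C_6}$ by repeatedly (possibly never) expanding a vertex that lies in a triangle.
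Zhang, Lu, Wang and Yuan \cite{ZLWY} determined the least number of removable edges in a near-bipartite brick. We give short proofs of their two theorems, the first in corrected form.

\begin{theorem}\label{th:main1}
Let $G$ be a near-bipartite brick with removable doubleton $\{e_1,e_2\}$.
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item $G$ has at most six exceptional vertices, and each of them has degree three.
\item Every exceptional vertex is an end of $e_1$ or $e_2$, or is the unique common neighbour of the two ends of one of these edges.
\item If $G$ has two disjoint triangles, then they contain all the exceptional vertices.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:main2}
A near-bipartite brick $G$ has at least $\frac{n-6}{2}$ removable edges. Equality holds if and only if $G$ is a tri-ladder.
\end{theorem}

Theorem \ref{th:main2} is \cite[Theorem 1.2]{ZLWY} in full.
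In \cite[Theorem 1.1]{ZLWY} it is asserted, for every near-bipartite brick other than $K_4$, that (i) holds and that the exceptional vertices lie in two disjoint triangles.
Part (iii) proves the second assertion for every brick that has two disjoint triangles at all. Without that hypothesis the assertion is false, even if one asks only that each exceptional vertex lie in some triangle.

\begin{prop}\label{prop:example}
The graph in Figure \ref{fig1} is a cubic near-bipartite brick. Its vertex $v_0$ is exceptional and lies in no triangle.
\end{prop}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95,
  b/.style={circle,draw,fill=black,inner sep=0pt,minimum size=6pt},
  w/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt}]
\node[b,label=above:$v_0$] (v0) at (90:2.3) {};
\node[w,label=above right:$t_0$] (t0) at (54:2.3) {};
\node[b,label=right:$t_5$] (t5) at (18:2.3) {};
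\node[w,label=right:$t_3$] (t3) at (-18:2.3) {};
\node[b,label=below right:$v_3$] (v3) at (-54:2.3) {};
\node[w,label=below:$v_2$] (v2) at (-90:2.3) {};
\node[b,label=below left:$v_1$] (v1) at (-126:2.3) {};
\node[w,label=left:$v_5$] (v5) at (-162:2.3) {};
\node[b,label=left:$v_6$] (v6) at (162:2.3) {};
\node[w,label=above left:$v_7$] (v7) at (126:2.3) {};
\draw (v0)--(t0)--(t5)--(t3)--(v3)--(v2)--(v1)--(v5)--(v6)--(v7)--(v0);
\draw (t5)--(v5) (v2)--(v6) (v3)--(v7);
\draw[ultra thick] (v0)--node[pos=0.2,right]{$e_1$}(v1);
\draw[ultra thick] (t0)--node[pos=0.3,left]{$e_2$}(t3);
\end{tikzpicture}
\caption{A near-bipartite brick with an exceptional vertex $v_0$ in no triangle}\label{fig1}
\end{figure}

The vertex $v_0$ is an end of $e_1$, and the proof of Theorem 1.1 in the arXiv version of \cite{ZLWY} examines only vertices that are not ends of $e_1$ or $e_2$.
Our proof of (i), which is the part applied in \cite{ZL2}, covers those ends as well.
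Zhang and Lu \cite[Lemma 7]{ZL1} quote a later variant for $b$-invariant edges, whose conclusion about triangles is restricted to the other vertices. We do not consider $b$-invariant edges here.

The argument of \cite{ZLWY} attaches to a nonremovable edge a partition of the vertex set into as many as eight parts, derived from a maximal barrier, and compares such partitions in a long case analysis.
We replace this by one exchange of matching edges and one count (Lemma \ref{lem:key}).
For the extremal graphs, \cite{ZLWY} uses decompositions along 3-cuts and the results of \cite{KCLL20,LFW20} on essentially 4-edge-connected cubic bricks.
We observe instead that in an extremal graph only one perfect matching contains $e_1$, after which a brief induction suffices.

Section 2 collects the consequences of Hall's theorem that we need. Theorem \ref{th:main1} and Proposition \ref{prop:example} are proved in Section 3, and Theorem \ref{th:main2} in Section 4.

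\section{Preliminaries}

We write $V(e)$ for the set of ends of an edge $e$. For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $\partial(S)$ be the set of edges with exactly one end in $S$. Degrees, denoted by $d(v)$, count parallel edges. A subscript indicates the graph when it is not $G$. We abbreviate $S\setminus\{x\}$ to $S-x$.

\subsection{Basic results}

We quote two standard facts. The second serves only to show that tri-ladders and the graph of Figure \ref{fig1} are bricks.

\begin{lemma}[\cite{LP86}]\label{lem:bip}
If $H$ is a bipartite matching covered graph and $X$ is a nonempty proper subset of one colour class, then $|N_H(X)|\geq |X|+1$.
\end{lemma}

\begin{lemma}[\cite{CLM05}]\label{lem:expand}
Expanding a vertex of a cubic brick yields a cubic brick.
\end{lemma}

From now on, unless stated otherwise, $G$ is a near-bipartite brick with removable doubleton $\{e_1,e_2\}$, and $H=G-\{e_1,e_2\}$ has colour classes $U$ and $W$. Thus $|U|=|W|$.
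As $G$ is not bipartite, we may assume that $V(e_1)\subseteq U$. A perfect matching through $e_1$ must also use an edge inside $W$, so $V(e_2)\subseteq W$. Write $e_2=b_1b_2$.
Every statement below has a symmetric form, in which $(U,e_1)$ and $(W,e_2)$ are interchanged.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item A perfect matching of $G$ contains both or neither of $e_1$ and $e_2$. For distinct $x,y\in W$, every perfect matching of $G-x-y$ contains $e_1$.
\item If $S$ is a nonempty subset of $W\setminus V(e_2)$, then $|N(S)|\geq |S|+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $|U|=|W|$, and $e_1$ and $e_2$ are the only edges inside $U$ and $W$.
For (ii), delete two vertices of $N(S)$; they exist since $G$ is 3-connected and $S$ is independent. The resulting graph has a perfect matching, which matches $S$ into the rest of $N(S)$.
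\end{proof}

\subsection{Two types of nonremovable edges}

Say that an edge $f$ \emph{forces} an edge $e$ if every perfect matching containing $f$ contains $e$. An edge of a brick is nonremovable exactly when another edge forces it.
The edges forced by $e_1$ are said to be of \emph{type I}. They include $e_1$ and $e_2$, which force each other, and so all of them are nonremovable. The remaining nonremovable edges are of \emph{type II}; these belong to $H$.
This division is adapted from \cite{ZLWY}, where the type depends instead on removability in $H$. With our definition all edges of type I lie in a common perfect matching, so
\begin{equation}\label{eq:typeI}
\text{each vertex is incident with at most one edge of type I.}
\end{equation}

Hall's theorem describes both types. The two descriptions are forms of known ones, from \cite{CLM99} and from Lov\'asz and Vempala (see \cite[Section 2]{NK19}), respectively.

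\begin{lemma}\label{lem:I}
Let $e$ be an edge of type I incident with a vertex $u\in U\setminus V(e_1)$. There are sets $P\subseteq (U-u)\setminus V(e_1)$ and $R\subseteq W$ such that
\[
b_1,b_2\in R,\qquad |R|\leq |P|+2,\qquad N_{G-e}(P\cup\{u\})\subseteq R.
\]
\end{lemma}

\begin{proof}
The bipartite graph $K=G-V(e_1)-V(e_2)$ has a perfect matching, but $K-e$ has none. So $|N_{K-e}(S)|<|S|$ for some $S\subseteq U\setminus V(e_1)$, and necessarily $u\in S$. Take $P=S-u$ and $R=N_{K-e}(S)\cup\{b_1,b_2\}$.
\end{proof}

\begin{lemma}\label{lem:II}
Let $e$ be an edge of type II incident with a vertex $u\in U$. There are sets $X\subseteq W$ and $Y\subseteq U-u$ such that
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item $|X|=|Y|$, $N_H(X)=Y\cup\{u\}$, and $e$ is the only edge between $u$ and $X$;
\item $e$ is forced by an edge $pq$ with $p\in Y$ and $q\in W\setminus X$;
\item $X$ contains $b_1$ or $b_2$.
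\end{enumerate}
\end{lemma}

\begin{proof}
Some edge other than $e$ forces $e$. It is neither $e_1$ nor $e_2$, so it has ends $p\in U$ and $q\in W$. Then $H-e-p-q$ has no perfect matching. Hence there is a set $X\subseteq W-q$ such that $Y=N_{H-e}(X)$ satisfies $|Y-p|<|X|$. By Lemma \ref{lem:bip},
\[
|X|+1\leq |N_H(X)|\leq |Y\cup\{u\}|\leq |Y|+1\leq |Y-p|+2\leq |X|+1 .
\]
Equality holds throughout. In particular $u\notin Y$ and $p\in Y$, and (i) and (ii) follow. Lemma~\ref{lem:basic}(ii) gives (iii).
\end{proof}

\section{Proof of Theorem \ref{th:main1}}

The theorem is a quick consequence of the next lemma, which is proved in Section 3.1.

\begin{lemma}\label{lem:key}
Suppose that $u\in U$ has $d_H(u)\geq3$ and is incident with two edges of type II. Then
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item $u$ is incident with no third edge of type II, and $b_1$ and $b_2$ have no common neighbour other than possibly $u$;
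\item $u\notin V(e_1)$;
\item if $u$ is also incident with an edge of type I, then $d(u)=3$ and $u$ is adjacent to $b_1$ and $b_2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main1}]
Let $u\in U$ be exceptional. By (\ref{eq:typeI}), it is incident with at least two edges of type II.
If $u\in V(e_1)$, then $d_H(u)\leq2$ by Lemma \ref{lem:key}(ii), so $d(u)=3$.
Otherwise $d_H(u)=d(u)\geq3$. By Lemma \ref{lem:key}(i), a third nonremovable edge at $u$ must be of type I. Hence, by Lemma \ref{lem:key}(iii) and (i), $u$ has degree three and is the unique common neighbour of $b_1$ and $b_2$.
Together with the symmetric argument for $W$, this proves (i) and (ii).

Since $H$ is bipartite, every triangle contains $e_1$ or $e_2$. So of two disjoint triangles, one contains $e_1$ and the other contains $e_2$. Now (iii) follows from (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

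Let $uw_1$ and $uw_2$ be the two edges of type II, and let $X_i$, $Y_i$ and $p_iq_i$ be given by Lemma \ref{lem:II} for $uw_i$. Throughout the proof, $\{i,j\}=\{1,2\}$.

\medskip
(i) This step is the uncrossing argument behind the lemma of Lov\'asz and Vempala; compare \cite[Section 2]{NK19} and \cite[Section 2]{ZLWY}.
A third edge of $H$ at $u$ ends outside $X_1\cup X_2$, so $X_1\cup X_2\neq W$. Lemma \ref{lem:bip} gives $|Y_1\cup Y_2|\geq|X_1\cup X_2|$, and therefore $|Y_1\cap Y_2|\leq|X_1\cap X_2|$.
No edge joins $u$ to $X_1\cap X_2$, so $N_H(X_1\cap X_2)\subseteq Y_1\cap Y_2$. By Lemma \ref{lem:bip} again, $X_1\cap X_2$ is empty. Thus
\begin{equation}\label{eq:disjoint}
X_1\cap X_2=\emptyset\quad\text{and}\quad Y_1\cap Y_2=\emptyset .
\end{equation}
By Lemma \ref{lem:II}(iii), we may label so that $b_1\in X_1$ and $b_2\in X_2$. A third edge of type II at $u$ would give a set $X_3$ that is disjoint from $X_1$ and $X_2$ and yet contains $b_1$ or $b_2$. A common neighbour of $b_1$ and $b_2$ other than $u$ would lie in $Y_1\cap Y_2$. This proves (i).

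\medskip
(ii) Take a perfect matching of $G-u-p_i$. It matches $X_i-b_i$ into $Y_i-p_i$, and these sets have equal size. So $H$ has a matching $F_i$ that pairs $X_i-b_i$ with $Y_i-p_i$.

We have $q_i\neq b_j$, since $p_i\notin Y_j\cup\{u\}$. Let $M_i$ be a perfect matching of $G-q_i-b_j$. We claim that
\begin{equation}\label{eq:exchange}
uw_i\in M_i .
\end{equation}
Suppose not. Since $M_i$ covers $X_i$ and uses neither $uw_i$ nor $e_2$, it pairs $X_i$ with $Y_i$. Replace the edges of $M_i$ between $X_i$ and $Y_i$ by $F_i\cup\{b_1b_2,\,p_iq_i\}$. The result is a perfect matching of $G$ that contains $p_iq_i$ and not $uw_i$, although $p_iq_i$ forces $uw_i$. This proves (\ref{eq:exchange}).

By Lemma \ref{lem:basic}(i), $M_i$ also contains $e_1$. Hence $u\notin V(e_1)$.

\medskip
(iii) Let $e$ be the edge of type I at $u$. By (ii), Lemma \ref{lem:I} applies and gives sets $P$ and $R$. Note that $N(P)\subseteq R$.
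By (\ref{eq:exchange}), $M_i$ avoids $e$, so it matches the $|P|+1$ vertices of $P\cup\{u\}$ into $R\setminus\{q_i,b_j\}$. Since $b_j\in R$ and $|R|\leq|P|+2$, we must have $q_i\notin R$. Consequently $p_i\notin P$.

Using (\ref{eq:disjoint}), split $P$ and $R$ into three parts each:
\[
P_i=P\cap Y_i,\qquad R_i=R\cap X_i,\qquad P_0=P\setminus(Y_1\cup Y_2),\qquad R_0=R\setminus(X_1\cup X_2).
\]
As $p_i\notin P$, the matching $F_i$ matches $P_i$ into $R_i-b_i$. Also $b_i\in R_i$, so
\begin{equation}\label{eq:count}
|R_1|\geq|P_1|+1,\qquad |R_2|\geq|P_2|+1,\qquad\text{and hence}\qquad |R_0|\leq|P_0| .
\end{equation}
No vertex of $P_0$ has a neighbour in $X_1\cup X_2$, so $N(P_0)\subseteq R_0$. By the symmetric form of Lemma~\ref{lem:basic}(ii), $P_0=\emptyset$. Then $R_0=\emptyset$, and $|R|\leq|P|+2$ gives equality throughout (\ref{eq:count}).
No vertex of $P_i$ has a neighbour in $X_j$, so now $N(P_i)\subseteq R_i$, and the same lemma gives $P_i=\emptyset$.

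Thus $R=\{b_1,b_2\}$, and every edge at $u$ other than $e$ ends in $b_1$ or $b_2$. Since $uw_i$ is the only edge between $u$ and $X_i$, we conclude that $w_i=b_i$ and $d(u)=3$.
\hfill$\square$

\subsection{Proof of Proposition \ref{prop:example}}

Start with the M\"obius ladder formed by the cycle $v_0v_1\cdots v_7v_0$ and the four chords $v_kv_{k+4}$. It is 3-connected. It is also bicritical. Deleting two vertices whose indices differ in parity leaves a perfect matching within the cycle. Up to rotation, the other pairs are $\{v_0,v_2\}$ and $\{v_0,v_4\}$, whose deletion leaves the perfect matchings $\{v_1v_5,v_3v_4,v_6v_7\}$ and $\{v_1v_5,v_2v_6,v_3v_7\}$.

Expand $v_4$ into a triangle $t_0t_3t_5$, with $t_k$ adjacent to $v_k$. This gives the graph $G$ of Figure~\ref{fig1}, a cubic brick by Lemma \ref{lem:expand}. Put $e_1=v_0v_1$ and $e_2=t_0t_3$. The graph $G-\{e_1,e_2\}$ is bipartite and has a Hamilton cycle, as the figure shows, so it is matching covered. Hence $G$ is near-bipartite.

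The neighbours $v_1$, $t_0$ and $v_7$ of $v_0$ are pairwise nonadjacent, so $v_0$ lies in no triangle. Each edge at $v_0$ is forced by another edge:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $t_0t_3$ forces $v_0v_1$, by Lemma \ref{lem:basic}(i).
\item $t_3t_5$ forces $v_0t_0$, since $v_0$ is the only remaining neighbour of $t_0$.
\item $t_0t_5$ forces $v_0v_7$. Indeed, a perfect matching containing $t_0t_5$ contains $t_3v_3$. If it also contained $v_0v_1$, then $v_2$, $v_5$ and $v_7$ would all have to be matched to $v_6$.
\end{itemize}
So $v_0$ is exceptional.
\hfill$\square$

\section{Proof of Theorem \ref{th:main2}}

By Lemma \ref{lem:expand}, tri-ladders are cubic bricks. We need an upper bound for them and a way to recognize them. In these two lemmas $G$ is not assumed to be a near-bipartite brick. The terms rung and ridge come from \cite{ZLWY}.

\begin{lemma}\label{lem:upper}
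A tri-ladder $G$ has at most $\frac{n-6}{2}$ removable edges.
\end{lemma}

\begin{proof}
Put $r=\frac{n-6}{2}$. The vertex set can be partitioned into layers $L_0,\ldots,L_{r+1}$ as follows. The layers $L_0$ and $L_{r+1}$ span the only two triangles of $G$. Each other layer consists of the two ends of an edge, called a \emph{rung}. The remaining edges form three disjoint paths from $L_0$ to $L_{r+1}$, called \emph{ridges}, which cover all vertices and along which the index of the layer strictly increases.
This is clear for $\overline{C_6}$. It is preserved when a vertex of a triangle is expanded: the opposite edge becomes a rung, and the new triangle becomes an end layer.

For $0\leq k\leq r$, let $Z_k=L_0\cup\cdots\cup L_k$. The cut $\partial(Z_k)$ consists of one edge from each ridge, and every perfect matching meets it because $|Z_k|$ is odd.

\medskip
\noindent{\bf Claim.} For each $g\in\partial(Z_k)$ there is an edge $f$ inside $Z_k$ such that $M\cap\partial(Z_k)=\{g\}$ for every perfect matching $M$ containing $f$.

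\medskip
For $k=0$, take the edge of the triangle $L_0$ that is not adjacent to $g$. For $k\geq1$, let $L_k=\{x,y\}$, and write
\[
\partial(Z_{k-1})=\{g_x,g_y,h\},\qquad \partial(Z_k)=\{g'_x,g'_y,h\},
\]
where $g_x,g'_x$ are incident with $x$ and $g_y,g'_y$ with $y$. For $g=h$, take $f=xy$. For $g=g'_x$, take the edge $f$ given by induction for $g_y$. A perfect matching containing this edge uses $g_y$ and avoids $g_x$ and $h$. So it avoids $xy$ and $g'_y$, and must cover $x$ by $g'_x$. The case $g=g'_y$ is symmetric, and the claim is proved.

Every ridge edge lies in some $\partial(Z_k)$, so it is forced by another edge. When $k=r$, the edge $f$ also forces the edge of the triangle $L_{r+1}$ that is not adjacent to $g$. So no edge of this triangle is removable, and reversing the layers gives the same for $L_0$. Only the $r$ rungs remain.
\end{proof}

Wu, Ye and Zhang \cite{WYZ16} showed that a 3-connected cubic graph with an edge in exactly one perfect matching arises from $K_4$ by expansions; see also \cite{GMMRW}. The next lemma is a more precise statement for our setting. Its proof finds a vertex of degree one in a bipartite graph with a unique perfect matching, a standard device that is also used in \cite{ZL1}.

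\begin{lemma}\label{lem:unique}
Let $G$ be a 3-edge-connected cubic graph with $n\geq4$. Suppose that $V(G)$ is partitioned into sets $U$ and $W$ that each span exactly one edge, $e_1$ and $e_2$ respectively, and that $K=G-V(e_1)-V(e_2)$ has exactly one perfect matching (empty if $n=4$). Then $e_2$ lies in a triangle, and $G$ is $K_4$ or a tri-ladder.
\end{lemma}

\begin{proof}
We use induction on $n$. By 3-edge-connectivity $G$ is simple, so $G=K_4$ if $n=4$. Let $n\geq6$.

Some vertex $u\in U\cap V(K)$ has degree one in $K$. Otherwise we could walk in $K$ indefinitely, leaving $U$ by nonmatching edges and $W$ by matching edges, and so find an alternating cycle and a second perfect matching. Let $uy$ be the edge of $K$ at $u$. The other two edges at $u$ go to the ends of $e_2$, so $u$ and $e_2$ form a triangle.

Contract this triangle to a vertex $t$. The resulting graph $G'$ is cubic and 3-edge-connected. The sets $U-u$ and $(W\setminus V(e_2))\cup\{t\}$ span only the edges $e_1$ and $ty$, respectively. Moreover, $G'-V(e_1)-\{t,y\}=K-u-y$ has exactly one perfect matching. By induction, $t$ lies in a triangle of $G'$, and $G'$ is $K_4$ or a tri-ladder. Since $G$ arises from $G'$ by expanding $t$, it is a tri-ladder.
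\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Let $\rho$ be the number of removable edges of the near-bipartite brick $G$. All degrees are at least three, so every vertex that is not exceptional is incident with a removable edge. Theorem \ref{th:main1}(i) gives $2\rho\geq n-6$. If $G$ is a tri-ladder, equality holds by Lemma \ref{lem:upper}.

Conversely, suppose that $2\rho=n-6$. Then there are exactly six exceptional vertices, and every other vertex is incident with exactly one removable edge, hence with exactly two nonremovable edges. In particular, $G$ is cubic. By Theorem \ref{th:main1}(ii), the six vertices include a common neighbour $u_0\in U\setminus V(e_1)$ of $b_1$ and $b_2$.

We show that every $u\in U$ is incident with an edge of type I. If $u\in V(e_1)$, then $e_1$ is such an edge. Otherwise $d_H(u)=3$, and Lemma \ref{lem:key}(i) applies as follows. The three nonremovable edges at $u_0$ are not all of type II. If $u\neq u_0$, then the two nonremovable edges at $u$ are not both of type II, because $u_0$ is a common neighbour of $b_1$ and $b_2$.

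By symmetry, every vertex of $W$ is incident with an edge of type I as well. So the edges forced by $e_1$ cover $V(G)$, and only one perfect matching contains $e_1$. Hence $G-V(e_1)-V(e_2)$ has exactly one perfect matching. As $n\geq6$, Lemma \ref{lem:unique} shows that $G$ is a tri-ladder.
\end{proof}

\end{document}
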